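\documentclass[a4paper]{amsart}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\sT}{\mathsf T}
\newcommand{\sB}{\mathsf B}
\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\mathbf w}

\newtheorem{thm}{Theorem}
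\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Spinorial geometries of free distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free distribution of rank $l\ge4$ induces an almost spinorial structure
together with a Cartan connection. We determine when this connection is normal:
the complete obstruction consists of two tensors, both quadratic in the
curvature. The criterion of Doubrov and Slov\'ak, the vanishing of the curvature
along the distribution, turns out to be correct for $l=4$ and insufficient for
every $l\ge5$. We also characterize the spinorial structures which come from free
distributions, with no normality assumption, by a solution of the twistor
equation. An algebraic condition on the torsion decides whether this solution
reduces the holonomy.
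\end{abstract}

\maketitle

\section{Introduction}

A Fefferman type construction turns the normal Cartan connection of one parabolic
geometry into a Cartan connection of another one. The result may or may not be
normal, as two known examples show.

\begin{ex}[Bryant~\cite{bryant}]
A generic rank 3 distribution on a 6-manifold determines a conformal structure of
split signature. The induced Cartan connection is always normal, see
Armstrong~\cite{armst}. Hammerl and Sagerschnig~\cite{hs} characterized the
resulting conformal spin structures by the existence of a generic twistor spinor.
\end{ex}

\begin{ex}[Hammerl et al.~\cite{hsstz}]
A projective structure determines a conformal structure of split signature on a
manifold of twice the dimension. Normality fails in general, but the resulting
structures can still be recognized by solutions of overdetermined equations.
Guo~\cite{guo2} treats constructions of this kind for almost Grassmannian
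structures.
\end{ex}

The first example begins a series. A rank $l$ distribution $D\subset TM$ is
\emph{free} if the Lie bracket induces an isomorphism $\wedge^2D\cong TM/D$.
Doubrov and Slov\'ak~\cite{ds} showed that the passage from such a distribution to
an \emph{almost spinorial structure}, i.e.\ an isomorphism $TM\cong\wedge^2\cS$
with $\cS$ of rank $l+1$, is one of the very few inclusions between parabolic
geometries. The construction, and its reversal in the presence of a parallel
tractor, are also discussed in \cite[Section 5.1]{armst}.

For $l\ge4$ both geometries have torsion, and we are led to ask: \emph{When is the
induced spinorial connection normal, and which spinorial structures arise, whether
it is normal or not?} According to \cite[Theorem 5]{ds}, normality is equivalent
to the vanishing of $\ka_{1,1}$, the restriction of the curvature of the
distribution to $\wedge^2D$. We know of no later work on these questions.

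We answer both of them for all $l\ge4$. Theorem~\ref{t:F} shows that
$\ka_{1,1}$ vanishes exactly when a quadratic tensor $\sN$ does. The leading part
of $\sN$ is algebraic in the harmonic curvature, and it is non-zero for generic
distributions. There is, however, a second obstruction, built from the torsion
$\tau$:
\[
\cK(\eta,\zeta)=\tr\bigl(\tau(\eta,\cdot)\circ\tau(\zeta,\cdot)\bigr).
\]
By Theorem~\ref{t:main}, the induced connection is normal if and only if $\sN=0$
and $\cK(D,TM)=0$. In rank four the second condition follows from the first
(Theorem~\ref{t:four}). In every higher rank it does not
(Theorem~\ref{t:counter}), so the sufficiency statement of \cite[Theorem 5]{ds}
fails precisely for $l\ge5$. That statement becomes true in all ranks if one uses
the curvature of the normal \emph{spinorial} connection instead.

The second question is settled in Theorem~\ref{t:char}. Free distributions are
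equivalent to almost spinorial structures with a unit twistor field satisfying one
condition on the torsion. Theorem~\ref{t:hol} decides when a twistor field is
parallel.

Our main tool is the codifferential of the Bianchi identity, whose use goes back
to \cite{cd,cap}. The form $\cK$ has a counterpart in almost Grassmannian
geometry, where it obstructs the normality of solutions of first BGG equations,
see \cite{hsss} and Guo~\cite{guo1}. The proof of Theorem~\ref{t:hol} follows the
pattern of the latter paper.

\section{The two parabolic geometries}\label{s:two}

Throughout, $l\ge4$. Small Latin indices run from $1$ to $l$, capital ones from
$0$ to $l$, and repeated indices are summed. Let $\T$ have the basis $e_A,e^A$,
where both halves span null subspaces and $\langle e_A,e^B\rangle=\de_A^B$. Put
\[
w=e_0+\tfrac12e^0,\qquad u=-e_0+\tfrac12e^0,\qquad
\T^1=\operatorname{span}(e^A),\qquad V=\operatorname{span}(e_i).
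\]
Let $\tilde G=SO(\T)$, let $\tilde P$ and $G$ be the stabilizers of $\T^1$ and of
$w$, and let $P=G\cap\tilde P$. Regular normal geometries of type $(G,P)$ are
equivalent to free distributions. Normal geometries of type $(\tilde G,\tilde P)$
are equivalent to almost spinorial structures, with $\cS$ associated to
$\T/\T^1$. See \cite[Sections 4.1, 4.3]{cs} and \cite{ds}.

We identify $\tilde\g$ with $\wedge^2\T$ by
$(a\wedge b)c=\langle b,c\rangle a-\langle a,c\rangle b$. Giving $e_i$ degree
$-1$, $e^i$ degree $1$, and $e_0,e^0$ degree $0$, we obtain gradings of $\T$,
$\tilde\g$ and $\g$. \emph{Homogeneity} refers to these, unless we call it
spinorial, and a superscript $(h)$ denotes the part of homogeneity $h$. The spaces
$\g_{-2},\dots,\g_2$ are spanned in turn by
\[
E_{ij}=e_i\wedge e_j,\quad E_i=e_i\wedge u,\quad E_i^j=e_i\wedge e^j,\quad
E^i=u\wedge e^i,\quad E^{ij}=e^i\wedge e^j .
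\]
Here $\g_0=\mathfrak{gl}(V)$, $[E_i,E_j]=E_{ij}$, $[E^i,E^j]=E^{ij}$ and
\[
[E^j,E_i]=E_i^j,\qquad [E^{km},E_i]=\de^k_iE^m-\de^m_iE^k,\qquad
[E_{km},E^i]=\de^i_kE_m-\de^i_mE_k .
\]
We write elements of $\g_{-2}$ as $\frac12y^{ab}E_{ab}$. For $X\in\End\g_{-2}$ we
have $\sum_{k<m}[E^{km},XE_{km}]=X^{kb}_{km}E_b^m$, the \emph{partial trace} of
$X$. The symbol $\sum_\lambda$ denotes the sum over the dual bases $E_\lambda$,
$E^\lambda$ of $\g_-$ and $\pp_+$, where $\lambda=i$ or $\lambda=ij$ with $i<j$.

We shall use the following standard facts \cite[Section 3.1]{cs}. Adding a form
$\Phi$ of homogeneity $\ge h\ge1$ to a regular Cartan connection leaves the
curvature $\ka$ unchanged below homogeneity $h$, and adds $\partial\Phi^{(h)}$ in
homogeneity $h$. If $\partial^*\ka$ has homogeneity $\ge h$, then the connection is
made normal by adding a form of homogeneity $\ge h$. This form is found degree by
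degree, by inverting $\partial^*\partial$ on the image of $\partial^*$. The normal
connection is unique up to isomorphism.

Let $(\G,\om)$ be a regular geometry of type $(G,P)$. Write $\xi_X=\om^{-1}(X)$,
and $\nabla_X=\xi_X+X\cdot$ on functions with values in a $\g$-module. We shorten
$\xi_{E_\lambda}$, $\nabla_{E_\lambda}$ to $\xi_\lambda$, $\nabla_\lambda$. The
Bianchi identity is
\begin{equation}\label{bianchi}
\sum_{\rm cyc}\Bigl(\nabla_X\bigl(\ka(Y,Z)\bigr)
-\ka\bigl([X,Y]-\ka(X,Y),Z\bigr)\Bigr)=0 .
\end{equation}
Put
\[
\sF_{ij}=\ka(E_i,E_j),\qquad \sG_{i,km}=\ka(E_i,E_{km}),\qquad
\sH_{ij,km}=\ka(E_{ij},E_{km}),
\]
so that $\sF=\ka_{1,1}$. We denote by $\sT$ the $\g_0$-part of $\sF$, by
$\sP,\sS,\sZ$ the parts of $\sG$ in $\g_{-2},\g_{-1},\g_0$, and by $\sR,\sU$ the
parts of $\sH$ in $\g_{-2},\g_{-1}$. We view $\sG_i,\sP_i,\sS_i,\sZ_i$ and
$\sR_{km}=\sR(E_{km},\cdot)$ as linear maps on $\g_{-2}$.

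Normality means that
\begin{equation}\label{norm}
\sum_\lambda[E^\lambda,\ka(E_\lambda,E_i)]=0,\qquad
\sum_\lambda[E^\lambda,\ka(E_\lambda,E_{ij})]=-\eps\,\sF_{ij}
\end{equation}
holds with $\eps=1$. The case $\eps=0$ will be needed too. If $\om$ is normal in
homogeneity one, then $\sF$ has values in $\pp$ and $\ka^{(1)}=\sP$. This tensor
is totally trace-free, it satisfies $\sum_{\rm cyc}\sP_{i,km}=0$, and it is the
complete obstruction to flatness \cite[Section 4]{ds}. The cyclic identity gives
$\sP_{b,km}-\sP_{k,bm}=\sP_{m,kb}$, and hence
\begin{equation}\label{hook}
(X\sP_b)^{kb}_{km}=\tr(X\sP_m),\qquad(\sP_bX)^{kb}_{km}=0
\qquad\text{for all }X\in\End\g_{-2}.
\end{equation}

The connection $\om$ extends to the \emph{induced connection} $\tilde\om$ on
$\tilde\G=\G\times_P\tilde P$, with the same curvature function along $\G$. The
vector $w$ defines a section $\bw$ of the tractor bundle
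$\cT=\tilde\G\times_{\tilde P}\T$. We have $E_i\equiv e_0\wedge e_i$ modulo
$\tilde\pp$, and the basis of $\tilde\pp_+$ dual to $E_i,E_{ij}$ is
$E^i+w\wedge e^i,\ E^{ij}$. So the spinorial codifferential is
\begin{equation}\label{cod}
(\tilde\partial^*\tilde\ka)(\eta)=-\sum_\lambda[E^\lambda,\tilde\ka(E_\lambda,\eta)]
-[w\wedge e^i,\tilde\ka(E_i,\eta)] .
\end{equation}
For normal $\om$, put $\be(\eta)=\ka(E_i,\eta)e^i\in w^\perp$. Then
\eqref{norm} gives, as in \cite[Section 6]{ds},
\begin{equation}\label{defect}
(\tilde\partial^*\ka)(E_i)=-\be(E_i)\wedge w,\qquad
(\tilde\partial^*\ka)(E_{ij})=\sF_{ij}-\be(E_{ij})\wedge w .
\end{equation}
Since $\tilde\g=\g\oplus(w^\perp\wedge w)$, the induced connection is normal if
and only if $\sF=0$ and $\be=0$.

\section{Curvature along the distribution}

Assume that $\om$ is regular, and normal in homogeneity one. Define
\begin{equation}\label{N}
\sN_{ij}=\sum_{k<m}\bigl[E^{km},\,\ka(E_i,\sG_{j,km})-\ka(E_j,\sG_{i,km})\bigr].
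\end{equation}
This is an invariant two-form on $D$ with values in the adjoint tractor bundle.
Indeed, up to sign, $\sN(X,Y)$ is the codifferential of the one-form
$\ka(X,\tau(Y,\cdot))-\ka(Y,\tau(X,\cdot))$, where $\tau=\ka\bmod\pp$ is the
torsion. Its lowest parts are
\begin{equation}\label{N23}
\sN^{(2)}_{ij}=[\sP_i,\sP_j]^{kb}_{km}E_b^m,\qquad
\sN^{(3)}_{ij}=(\sS_i\sP_j-\sS_j\sP_i)^k_{km}E^m .
\end{equation}
As $\sN$ is quadratic in components of positive homogeneity, we also have:

\smallskip
\noindent$(*)$\quad\emph{If two such connections differ by a form of homogeneity
$\ge h$, then they have the same $\sN^{(h)}$.}

\begin{lem}\label{l:eq}
If \eqref{norm} holds, then
\begin{equation}\label{closed}
\sN_{ij}=-\eps\,\sF_{ij}+\sum_\lambda[E^\lambda,\nabla_\lambda\sF_{ij}]
-[E_i^k,\sF_{kj}]-[E_j^k,\sF_{ik}].
\end{equation}
\end{lem}

\begin{proof}
Since $\sF$ has values in $\pp$, the identity \eqref{bianchi} gives
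\begin{gather}
\sum_{\rm cyc}(\nabla_i\sF_{jk}+\sG_{k,ij})=0,\label{B1}\\
\sH_{ij,km}=\nabla_i\sG_{j,km}-\nabla_j\sG_{i,km}+\nabla_{km}\sF_{ij}
-\ka(E_i,\sG_{j,km})+\ka(E_j,\sG_{i,km}).\label{B2}
\end{gather}
Apply $\sum_{k<m}[E^{km},\cdot\,]$ to \eqref{B2}. By the second equation in
\eqref{norm}, the left side becomes $[E^k,\sG_{k,ij}]+\eps\sF_{ij}$. By the first
one, $\sum_{k<m}[E^{km},\sG_{j,km}]=[E^k,\sF_{kj}]$. Commuting $\nabla_i$ with
the brackets, we obtain
\[
\sum_{k<m}[E^{km},\nabla_i\sG_{j,km}]
=[E^k,\nabla_i\sF_{kj}]-[E_i^k,\sF_{kj}]+[E^k,\sG_{j,ik}].
\]
The terms containing $\sG$ now collect to
$-[E^k,\sG_{k,ij}+\sG_{i,jk}+\sG_{j,ki}]$. By \eqref{B1} this equals
$[E^k,\nabla_k\sF_{ij}+\nabla_i\sF_{jk}+\nabla_j\sF_{ki}]$. The terms with
$\nabla_i\sF$ and $\nabla_j\sF$ cancel, and \eqref{closed} remains.
\end{proof}

The vector fields $\xi_\lambda$ enter \eqref{closed} only in terms which raise the
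homogeneity. Let $\Lambda$ be the algebraic operator on $\wedge^2V^*\otimes\pp$
obtained by omitting them. A direct computation shows that
$\sum_\lambda[E^\lambda,[E_\lambda,X]]$ equals
\[
-(l-1)X-(\tr X)\,\mathrm{id},\qquad -(2l-1)X,\qquad -2lX
\]
for $X$ in $\g_0$, $\g_1$, $\g_2$, respectively.

\begin{thm}\label{t:F}
Let $\om$ be regular, normal in homogeneity one, and satisfy \eqref{norm} with
$\eps\in\{0,1\}$. Then $\Lambda$ is invertible, and if $\ka_{1,1}$ has homogeneity
$\ge h$, then $\ka_{1,1}^{(h)}=\Lambda^{-1}\sN^{(h)}$. In particular, $\ka_{1,1}$
vanishes identically if and only if $\sN$ does, and $\sT$ is a quadratic
polynomial in $\sP$.
\end{thm}

\begin{proof}
On $\wedge^2V^*\otimes\g_1$, the operator $\Lambda$ is the scalar $-(2l-1+\eps)$
plus two transpositions of indices. On $\wedge^2V^*\otimes\g_2$, it is
$-(2l+\eps)$ plus four transpositions. Transpositions are isometries, so both
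restrictions are invertible.

For $\sT\in\wedge^2V^*\otimes\g_0$, put $r_{jb}=\sT_{kj}{}^k{}_b$ and
$t_{ij}=\sT_{ij}{}^k{}_k$. Then
\[
(\Lambda\sT)_{ij}{}^a{}_b=-(l-1+\eps)\sT_{ij}{}^a{}_b+\sT_{bj}{}^a{}_i
+\sT_{ib}{}^a{}_j-\de^a_bt_{ij}-\de^a_ir_{jb}+\de^a_jr_{ib}.
\]
The corresponding traces of $\Lambda\sT$ are
\begin{equation}\label{traces}
-(2l-2+\eps)r_{jb}+r_{bj},\qquad -(2l-1+\eps)t_{ij}.
\end{equation}
So $\Lambda\sT=0$ forces $r=t=0$, and then $\sT=0$ because $l-1>2$. The remaining
claims follow from Lemma~\ref{l:eq} by induction on $h$.
\end{proof}

Let $\om$ be normal, and let $\cK$ be as in the Introduction. Then
$\cK(E_j,E_m)=\tr(\sP_j\sP_m)$. By \eqref{hook}, the two traces of $\sN^{(2)}$ are
$-\tr(\sP_j\sP_m)$ and $0$. The first equation in \eqref{norm} gives
$\sS^k_{i,km}=r_{im}$, and the trace of the $\g_{-1}$-part of \eqref{B1} gives
$\sS^k_{k,ij}=t_{ij}+2(r_{ij}-r_{ji})$. Together with \eqref{traces} this shows
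\begin{equation}\label{rt}
r_{jm}=\frac{\cK(E_j,E_m)}{2l-2},\qquad t=0,\qquad\sS^k_{k,ij}=0 .
\end{equation}

\section{Spinorial structures with a twistor field}

Consider an almost spinorial structure with its normal connection $\hat\om$,
curvature $\hat\ka$, torsion $\hat\tau$ and tractor connection $\hat\nabla$. Let
$\cT^1\subset\cT$ correspond to $\T^1$, so that $\cS=\cT/\cT^1$. We call
$\bs\in\Gamma(\cT)$ a \emph{twistor field} if $\hat\nabla\bs$ has values in
$\cT^1$. We write $\sigma\in\Gamma(\cS)$ for its projection. This projection
determines $\bs$, since no non-zero element of $\T^1$ is killed by all
$e_A\wedge e_B$. In the language of \cite{css}, $\sigma$ is a solution of the
first BGG equation of $\cT$.

\begin{thm}\label{t:char}
Up to isomorphism, the assignment $D\mapsto(\cS,\bw)$ is a bijection between free
distributions of rank $l\ge4$ and almost spinorial structures equipped with a
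twistor field $\bs$ such that
\[
\langle\bs,\bs\rangle=1\qquad\text{and}\qquad\hat\tau(D,D)\subset D
\quad\text{for}\quad D=\sigma\wedge\cS .
\]
In this situation $\hat\tau(D,D)=0$, and the spinorial structure is flat if and
only if $D$ is flat.
\end{thm}

\begin{proof}
Let $D$ be free, with normal connection $\om$. Normalizing $\tilde\om$, we get
$\hat\om=\tilde\om+\Psi$ with $\Psi$ valued in $\tilde\pp$. The class $\Psi_1$ of
$\Psi$ modulo $\tilde\pp_+$ is a $GL(l+1)$-equivariant linear function of the
class of $\tilde\partial^*\ka$ modulo $\tilde\pp_+$. Our gradings come from an
element of $\mathfrak{gl}(l+1)$, so this function preserves homogeneity. By
\eqref{defect} and \eqref{rt}, $\Psi_1$ has homogeneity $\ge2$, and $\Psi_1^{(2)}$
is a $GL(V)$-equivariant linear function of $\sT$.

Along $\G$ we have $\hat\nabla_\eta\bw\equiv\Psi_1(\eta)e_0$ modulo $\T^1$. The
only part of this expression of homogeneity $\ge2$ is the $e_0$-component of
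$\Psi_1(E_{ij})e_0$. It lies in $\wedge^2V^*$ and has homogeneity two. Thus it is
a linear combination of $t$ and the skew part of $r$, and it vanishes by
\eqref{rt}. So $\bw$ is a twistor field.

The torsion $\hat\tau=\tau+\tilde\partial\Psi_1$ agrees with $\tau$ below
homogeneity two. Hence $\hat\tau(D,D)=0$ and $\hat\tau^{(1)}=\sP$. The latter
proves the claim on flatness. Clearly $D=\sigma\wedge\cS$.

Conversely, let $\bs$ be as in the statement. The group $\tilde P$ acts
transitively on the vectors of square length one, so the equation $\bs=w$ defines
a principal $P$-subbundle $\G\subset\tilde\G$. On $\G$ we can write
\[
\hat\om=\om'+\psi\wedge w .
\]
Here $\om'$ has values in $\g$, and $\psi=\hat\nabla\bs$ has values in
$\T^1\cap w^\perp=V^*$. As $\psi\wedge w$ lies in $\tilde\pp$, the form $\om'$ is
a Cartan connection of type $(G,P)$. Its curvature satisfies
\begin{equation}\label{hatk}
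\hat\ka(X,Y)=\ka'(X,Y)-\psi(X)\wedge\psi(Y)+\rho(X,Y)\wedge w,
\end{equation}
where $\rho$ is the covariant exterior derivative of $\psi$ with respect to
$\om'$. The condition on $\hat\tau$ says that $\om'$ is regular, so $D$ is free.
By \eqref{cod}, the normality of $\hat\om$ amounts to
\begin{equation}\label{split}
\sum_\lambda[E^\lambda,\ka'(E_\lambda,\eta)]+e^i\wedge\rho(E_i,\eta)=0,\qquad
\ka'(E_i,\eta)e^i+\sum_\lambda E^\lambda\rho(E_\lambda,\eta)=0 .
\end{equation}

The forms $\psi$ and $\rho$ have homogeneity $\ge2$. Let $f$ be the $\g_{-1}$-part
of $\sF'$. In homogeneity one, \eqref{split} gives
\[
\sP'^{\,kb}_{i,km}=f^b_{mi},\qquad \sP'^{\,kb}_{k,ij}=0,\qquad f^k_{kj}=0,
\]
and \eqref{bianchi} gives $\sum_{\rm cyc}([E_i,f_{jk}]+\sP'_{k,ij})=0$.
Contracting an upper index with $i$ in the last identity, we find
$(l-3)f^b_{jk}+2f^b_{jk}=0$. So $f=0$, and $\om'$ is normal in homogeneity one.

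The normal connection of $D$ therefore differs from $\om'$ by a form of
homogeneity $\ge2$. Such a form has values in $\pp$. So both connections induce
the same isomorphism $TM\cong\wedge^2\cS$ and the same section $\sigma$.
\end{proof}

We next ask when $\bw$ is parallel, so that it reduces the spinorial holonomy to
$SO(l,l+1)$. With $E_{AB}=e_A\wedge e_B$, define
\[
\Theta_{BD,EF}=\hat\tau\bigl(\hat\tau(E_{AB},E_{CD}),E_{EF}\bigr)^{AC}.
\]
This tensor is symmetric in the first pair and skew in the second. Let $\Sigma$ be
the sum of the four transpositions which exchange an index of the first pair with
an index of the second. It acts by $2$ and $-2$ on the two irreducible parts of
$S^2\otimes\wedge^2$, so $\Sigma^2=4$.

\begin{thm}\label{t:hol}
A twistor field on an almost spinorial manifold with $\cS$ of rank $l+1\ge5$ is
parallel if and only if
\[
\sigma^B\bigl(2(l-1)\Theta+\Sigma\Theta\bigr)_{AB,CD}=0 .
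\]
\end{thm}

\begin{proof}
Let $W$ be the $\tilde\g_0$-part of $\hat\ka$, and put
$\Xi_{BE,CD}=W_{AB,CD}{}^A{}_E$. Normality says that $\hat\tau$ is trace-free and
that $\Xi$ is symmetric in $B,E$. The $\tilde\g_{-1}$-part of the Bianchi identity
is
\[
\sum_{\rm cyc}\bigl(\xi_X\hat\tau(Y,Z)-[W(Y,Z),X]
+\hat\tau(\hat\tau(X,Y),Z)\bigr)=0 .
\]
Insert $X,Y,Z=E_{AB},E_{CD},E_{EF}$, take the $AC$-component and sum over $A,C$.
The derivatives and two of the quadratic terms vanish, since $\hat\tau$ is
trace-free. The third quadratic term is $\Theta_{BD,EF}$. The brackets with $X$
and $Y$ give $(l-1)\Xi_{BD,EF}\pm\tr W_{BD,EF}$, and the bracket with $Z$ gives
$-(\Sigma\Xi)_{BD,EF}$. Thus $(2(l-1)-\Sigma)\Xi=\Theta$, that is
\[
4l(l-2)\,\Xi=2(l-1)\Theta+\Sigma\Theta .
\]

Now write $\psi(E_{CD})=\hat\nabla_{CD}\bs=\psi_{CD,B}e^B$. The Ricci identity
gives $\hat\ka(X,Y)\bs\equiv X\psi(Y)-Y\psi(X)$ modulo $\T^1$. Insert
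$X=E_{AB}$, $Y=E_{CD}$, and contract the $e_A$-component. This yields
\[
l\,\psi_{CD,B}-\psi_{CB,D}-\psi_{BD,C}=\Xi_{BF,CD}\,\sigma^F .
\]
The operator on the left is invertible because $l>2$.
\end{proof}

\section{Normality obstructions}

Let $\om$ be normal and suppose that $\sF=0$. Then $\be$ vanishes on $D$. By
\eqref{rt}, the only remaining part of $\be$ is
\[
\be(E_{km})=-\sB_{jkm}e^j,\qquad \sB_{jkm}=\sZ_{i,km}{}^i{}_j .
\]

\begin{lem}\label{l:B}
If $\om$ is normal and $\ka_{1,1}=0$, then
\[
(2l-1)\sB_{jkm}=\cK(E_j,E_{km})
=\tr\bigl(\sP_j(\xi_k\sP_m-\xi_m\sP_k-[\sP_k,\sP_m])\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{B1}, the cyclic sum of $\sG$ vanishes. Put
$\Gamma_{imn}=\sZ_{i,km}{}^k{}_n$. Then \eqref{norm} shows that $\sS$ is
trace-free and
\begin{gather*}
\Gamma_{imn}=\Gamma_{inm},\qquad \sB_{mij}=\Gamma_{ijm}-\Gamma_{jim},\\
\sR^{kb}_{km,ij}=-\sS^b_{m,ij},\qquad \sU^k_{km,ij}=-\sB_{mij}.
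\end{gather*}
Fix $j,k,m$ and abbreviate
\[
\sB=\sB_{jkm},\qquad d=\xi_a\sS^a_{j,km},\qquad z=\tr\sZ_{j,km},\qquad
p=(\sS_j\sP_a)^a_{km}.
\]
The $E_i$-component of \eqref{B2}, summed over $i$, reads
\begin{equation}\label{I}
-\sB=d-z+\sB+p .
\end{equation}
Next, the $\g_{-2}$-part of \eqref{bianchi} for $E_i$, $y=E_{jb}$, $y'=E_{km}$ is
\begin{multline*}
\xi_i\sR(y,y')+[E_i,\sU(y,y')]-\xi_y\sP_iy'+\xi_{y'}\sP_iy
+[\sZ_iy',y]-[\sZ_iy,y']\\
+\sR(\sP_iy,y')+\sR(y,\sP_iy')-\sP_i\sR(y,y')
+\sP_{\sS_iy}y'-\sP_{\sS_iy'}y=0 .
\end{multline*}
Take the $ib$-component and sum over $i,b$. The eleven terms give, in order,
\[
-d,\ \ (l-1)\sB,\ \ 0,\ \ 0,\ \ (l-2)\sB+z,\ \ 0,\ \
-\tr(\sR_{km}\sP_j),\ \ -p,\ \ 0,\ \ p,\ \ 0 .
\]
Here the sixth term is, up to sign,
$\sB_{kjm}-\sB_{mjk}+\Gamma_{mjk}-\Gamma_{kjm}=0$. In the seventh and tenth terms
we used the cyclic identities for $\sP$ and $\sS$. Combining the result with
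\eqref{I}, we obtain
\[
(2l-1)\sB=\tr(\sR_{km}\sP_j)-p .
\]
The right side is $\cK(E_j,E_{km})$, its two terms being the traces over $\g_{-2}$
and $\g_{-1}$.

Finally, the $\g_{-2}$-part of \eqref{B2} is
\[
\sR_{km}y=(\xi_k\sP_m-\xi_m\sP_k-[\sP_k,\sP_m])y+[E_k,\sS_my]-[E_m,\sS_ky].
\]
Put $A_{ijm}=(\sS_i\sP_j)^a_{am}$. This is symmetric in $i,j$, because
$\sN^{(3)}=0$ by Theorem~\ref{t:F}. The last two terms above contribute
$A_{kjm}-A_{mjk}$ to $\tr(\sR_{km}\sP_j)$. This equals $A_{jkm}-A_{jmk}=p$, which
proves the second formula.
\end{proof}

\begin{thm}\label{t:main}
For a free distribution $D$ of rank $l\ge4$, the following are equivalent.
\begin{enumerate}
\item[(a)] The induced spinorial connection $\tilde\om$ is normal.
\item[(b)] $\ka_{1,1}=0$ and $\cK(D,TM)=0$.
\item[(c)] $\sN=0$ and $\cK(D,TM)=0$.
\item[(d)] The curvature of the normal spinorial connection vanishes on
$\wedge^2D$.
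\item[(e)] $\ka_{1,1}=0$ and the twistor field $\bw$ is parallel.
\end{enumerate}
\end{thm}

\begin{proof}
If $\sF=0$, then $\cK(D,D)=0$ by \eqref{rt}. So (a) and (b) are equivalent by
\eqref{defect} and Lemma~\ref{l:B}. Theorem~\ref{t:F} gives the equivalence of (b)
and (c). Clearly (a) implies (d) and (e).

For the two converses, write $\hat\om=\om'+\psi\wedge w$ as in the proof of
Theorem~\ref{t:char}. If $\psi=0$, then $\om'$ satisfies \eqref{norm} with
$\eps=0$, by \eqref{split}. If moreover $\sF'=0$, then $\om'$ is normal and
induces $\hat\om$, which gives (a). So it suffices to prove $\psi=0$ and
$\sF'=0$.

Assume (d). By \eqref{hatk}, $\sF'_{ij}=\psi(E_i)\wedge\psi(E_j)$ lies in $\g_2$,
and $\rho(E_i,E_j)=0$. Write $\psi(E_j)=\psi_{ji}e^i$. Since
$\rho(X,Y)\equiv X\psi(Y)-Y\psi(X)$ modulo $V^*$, the second equation in
\eqref{split} with $\eta=E_j$ becomes $\psi_{ij}-l\psi_{ji}=0$. Hence $\psi$
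vanishes on $D$, and $\sF'=0$. Then $0=\rho(E_i,E_j)=-\psi(E_{ij})$, so $\psi=0$.

Assume (e), so that $\psi=0$. Suppose that $\sF'$ has homogeneity $\ge h$. Then so
has $\partial^*\ka'$, and $\om'$ differs from a normal connection by a form of
homogeneity $\ge h$. The latter connection has $\sN=0$. By $(*)$ and
Theorem~\ref{t:F} with $\eps=0$, we get $\sF'^{(h)}=0$. Thus $\sF'=0$ by
induction.
\end{proof}

\begin{rem}
The proof of \cite[Theorem 5]{ds} passes, in homogeneity three, from the
normality condition $\Gamma_{imn}E^{mn}=0$ to $\Gamma=0$. Only the part skew in
$m,n$ has to vanish, and $\sB$ is a component of the symmetric part. The necessity
of $\ka_{1,1}=0$ is not affected. The next theorem also confirms the normality of
Armstrong's example discussed at the end of \cite{ds}.
\end{rem}

\begin{thm}\label{t:four}
If $\ka_{1,1}=0$ and the endomorphisms $\sP_i$ commute, then $\tilde\om$ is
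normal. For $l=4$, the condition $\ka_{1,1}=0$ alone is equivalent to normality.
\end{thm}

\begin{proof}
Suppose that the $\sP_i$ commute. Taking for $X$ the powers of $\sP_m$ in
\eqref{hook}, we see that each $\sP_m$ is nilpotent. Follow an integral curve of
$\xi_k$. On an open dense set of parameters, the Jordan type of $\sP_m$ is locally
constant, so $\xi_k\sP_m=[X,\sP_m]$ for some $X\in\End\g_{-2}$. There
\[
\tr(\sP_j\,\xi_k\sP_m)=\tr(X[\sP_m,\sP_j])=0 .
\]
By continuity and Lemma~\ref{l:B}, condition (b) of Theorem~\ref{t:main} holds.

Now let $l=4$. The wedge product is a scalar product on $\g_{-2}=\wedge^2V$, up to
scale. The partial trace is injective on the skew-adjoint endomorphisms, and its
kernel consists of the trace-free self-adjoint ones. So the $\sP_i$ are
self-adjoint and their commutators are skew-adjoint. If $\ka_{1,1}=0$, then
$\sN^{(2)}=0$, and the commutators vanish by \eqref{N23}.
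\end{proof}

\begin{ex}
Let $L_1,\dots,L_l\in\End\wedge^2V$ be totally trace-free, with
$\sum_{\rm cyc}L_{i,km}=0$. On $V\times\wedge^2V$ consider the fields
\[
X_i=\partial_{x^i}+(\tfrac12x\wedge e_i-L_iy)\cdot\partial_y .
\]
They span a free distribution near the origin, where
$[X_k,[X_i,X_j]]=\frac32L_kE_{ij}$. Hence $\sP=-\frac32L$ there, and every value
of $\sP$ occurs. For $L_1E_{12}=E_{34}$, $L_3E_{34}=E_{12}$ and all other entries
zero, we get $\cK(E_1,E_3)\ne0$. So $\sN^{(2)}$ is a non-zero polynomial in
$\sP$, and a generic free distribution of any rank $l\ge4$ has a non-normal
induced connection.

Now take the non-zero entries $L_1E_{12}=E_{34}$, $L_3E_{34}=E_{14}$ and
$L_3E_{23}=E_{12}$. Then $[L_1,L_3]^{k4}_{k2}=-2$, so $\tilde\om$ is not normal.
The dilations of $V$ with weights $2,1,1,4,1,\dots,1$ preserve $L$, and they
contract the manifold to the origin. The invariant section $\hat\nabla\bw$ of
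$T^*M\otimes D^*$ must therefore vanish. Thus the holonomy may reduce although
$\tilde\om$ is not normal.
\end{ex}

\section{The second obstruction in ranks five and higher}

\begin{thm}\label{t:counter}
For every $l\ge5$ there is a free distribution of rank $l$ with $\ka_{1,1}=0$
identically, whose induced spinorial connection is not normal. Its twistor field
$\bw$ is not parallel.
\end{thm}

The last claim follows from the first by Theorem~\ref{t:main}. The rest of the
section constructs the distribution. Greek indices take the values $1,2$. The
indices $r,s$ run from $3$ to $l$, and they are summed only where indicated.

We use coordinates $x,x',y,a^r,z^{\al r}$ and $t^{rs}$ for $r<s$, with
$0<x<\pi/6$. A dot denotes $d/dx$. Put
\[
\mu_r=\cos(x+2\pi r/3),\qquad\nu_r=\sin(x+2\pi r/3)\qquad(r=3,4,5),
\]
and $\mu_r=\nu_r=0$ for $r>5$. The six displayed functions vanish nowhere, and
\begin{equation}\label{munu}
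\sum\mu_r=\sum\nu_r=\sum\mu_r\nu_r=0,\qquad\sum\mu_r\dot\nu_r=\tfrac32 .
\end{equation}
Let $D$ be spanned by
\begin{align*}
X_1&=\partial_x+\sum_r(\mu_rz^{1r}\partial_{z^{2r}}-a^r\partial_{z^{1r}})
+\sum_{r<s}Q_1^{rs}\partial_{t^{rs}},\\
X_2&=\partial_{x'}+x\partial_y
+\sum_r(\nu_rz^{2r}\partial_{z^{1r}}-a^r\partial_{z^{2r}})
+\sum_{r<s}Q_2^{rs}\partial_{t^{rs}},\\
X_s&=\partial_{a^s}+\sum_{r<s}a^r\partial_{t^{rs}},
\end{align*}
where
$Q_\al^{rs}=v^{rs}_{\al\be}a^rz^{\be s}+q^{rs}_{\al\be\ga}z^{\be r}z^{\ga s}$.
The coefficients $v,q$ are functions of $x$, still to be chosen.

The fields $X_i$ and $Y_{ij}=[X_i,X_j]$ form a frame, so $D$ is free. Put
$L^{r\,2}_{11}=\mu_r$, $L^{r\,1}_{22}=\nu_r$, and let all other
$L^{r\,\ga}_{\al\be}$ be zero. Then $[X_i,Y_{rs}]=[X_r,Y_{\be s}]=0$ and
\begin{align*}
-[X_\al,Y_{\be s}]&=L^{s\,\ga}_{\al\be}Y_{\ga s}
+\sum_{r\ne s}h^{rs}_{\al\be}Y_{rs},\\
-[X_\al,Y_{12}]&\equiv\sum_r(h^{rr}_{\al2}Y_{1r}-h^{rr}_{\al1}Y_{2r})
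\quad\text{modulo the }Y_{rs},
\end{align*}
with $h^{rs}_{\al\be}=v^{rs}_{\al\be}a^r+q^{rs}_{\al\ga\be}z^{\ga r}$. For $r<s$
the coefficients are those of $Q$. The remaining off-diagonal coefficients are
given by the relations
\begin{equation}\label{rel}
v^{sr}_{\be\al}=v^{rs}_{\al\be},\qquad
q^{rs}_{\al\be\ga}+q^{sr}_{\al\ga\be}=-X_\al v^{rs}_{\be\ga}
-L^{r\,\de}_{\al\be}v^{rs}_{\de\ga}-L^{s\,\de}_{\al\ga}v^{rs}_{\be\de}.
\end{equation}
The diagonal ones are, omitting the index $r$ on the right,
\begin{equation}\label{diag}
\begin{aligned}
h^{rr}_{11}&=-2\mu^2\nu z^1-(2\mu\dot\nu+\dot\mu\nu)z^2,&
h^{rr}_{21}&=\mu\nu a,\\
h^{rr}_{12}&=\mu\nu a-(2\mu\dot\nu+\dot\mu\nu)z^1-\ddot\nu z^2,\qquad&
h^{rr}_{22}&=\dot\nu a-2\mu\nu^2z^2 .
\end{aligned}
\end{equation}

We regard $v_{\al\be}$ and $q_{\al\be\ga}$ as matrices indexed by $r,s$. Any
matrices obeying \eqref{rel} off the diagonal and \eqref{diag} on it come from
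some $Q$. We take them to be zero outside the block $3\le r,s\le5$, and we take
$v_{11}=0$. Write $v=v_{12}=v_{21}^t$, $J=\operatorname{diag}\mu$ and
$K=\operatorname{diag}\nu$. Then \eqref{rel} and \eqref{diag} give
\begin{equation}\label{sym}
q_{222}+q_{222}^t=-Kv-v^tK-2JK^2,\qquad
q_{111}+q_{111}^t=-Jv^t-vJ-2J^2K .
\end{equation}

\begin{lem}\label{l:lin}
The matrices can be chosen, smoothly in $x$, so that
\begin{gather}
v_{22}\mu=0,\qquad q_{2\ga2}\mu=0,\qquad q_{1\ga1}\nu=0\qquad(\ga=1,2),\label{C1}\\
\nu^tv\mu=-2\sum\mu_r^2\nu_r^2 .\label{C2}
\end{gather}
\end{lem}

\begin{proof}
The equation $v_{22}\mu=0$ is a linear system for the three off-diagonal entries
of the symmetric matrix $v_{22}$. Its determinant is $\pm2\mu_3\mu_4\mu_5\ne0$.
The off-diagonal entries of $q_{212}$ and $q_{121}$ are free, since \eqref{rel}
only ties them to $q_{221}$ and $q_{112}$. So their equations can be solved row by
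row.

The skew parts of $q_{222}$ and $q_{111}$ are free too. Hence their equations can
be solved as soon as $\mu^tq_{222}\mu=0$ and $\nu^tq_{111}\nu=0$. By \eqref{sym}
this means
\[
(J\nu)^tv\mu=-\sum\mu_r^3\nu_r^2,\qquad \nu^tv(J\nu)=-\sum\mu_r^2\nu_r^3 .
\]
Together with \eqref{C2}, these are three linear equations for the six
off-diagonal entries of $v$. The coefficients of $v^{rs}$ in them are
$\nu_r\mu_s$ times $\mu_r$, $\nu_s$ and $1$. Neither $\mu_r$ nor $\nu_r$ is
constant in $r\in\{3,4,5\}$, so these three functions of the pairs $r\ne s$ are
linearly independent. The system is therefore solvable.
\end{proof}

We now construct Cartan connections for $D$. Define functions $c^r_{\al\be}$,
linear in $a^r,z^{1r},z^{2r}$, by
\begin{equation}\label{c}
(l-1)c^r_{\al\be}-c^r_{\be\al}=-\sum_sh^{rs}_{\al\be}.
\end{equation}
For arbitrary functions $b_{\al\be},b_\al$ of $x,x',y$, put
\[
\om_\al=E_\al+\sum_rc^r_{\al\be}E_r^\be+b_{\al\be}E^\be+b_\al E^{12},\qquad
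\om_r=E_r .
\]
The formulae $\om^b(X_i)=\om_i$ and
$\om^b(Y_{ij})=X_i\om_j-X_j\om_i+[\om_i,\om_j]$ define a $\g$-valued form on $M$.
It extends to a regular Cartan connection $\om^b$ on $M\times P$, which has
$\sF=0$ by construction.

\begin{lem}\label{l:N}
Assume \eqref{C1}. For any $b$, the connection $\om^b$ is normal in homogeneity
one. Its tensor $\sN$ has $\sN^{(2)}=\sN^{(3)}=0$, and $\sN^{(4)}=0$ if and only
if \eqref{C2} holds.
\end{lem}

\begin{proof}
Put $\vartheta^r_{\al\be}=b_{\al\be}-\partial c^r_{\al\be}/\partial a^r$. Then
$\om^b(Y_{\al r})=E_{\al r}+\vartheta^r_{\al\be}E_r^\be$ and
$\om^b(Y_{rs})=E_{rs}$. Computing the curvature along $M\times\{e\}$, we find
$\sG_{i,rs}=\sG_{r,\be s}=0$ and
\begin{gather*}
\sG_{\al,\be r}=L^{r\,\ga}_{\al\be}E_{\ga r}
+\sum_{s\ne r}(h^{sr}_{\al\be}+c^s_{\al\be})E_{sr}
+S^r_{\al\be}E_r+Z^r_{\al\be\ga}E_r^\ga,\\
S^r_{\al\be}=-\vartheta^r_{\be\al}-b_{\al\be},\qquad
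Z^r_{\al\be\ga}=X_\al\vartheta^r_{\be\ga}
-\frac{\partial c^r_{\al\ga}}{\partial z^{\be r}}
+L^{r\,\de}_{\al\be}\vartheta^r_{\de\ga}+b_\al\epsilon_{\be\ga},
\end{gather*}
where $\epsilon$ is skew with $\epsilon_{12}=1$. Modulo the $E_{rs}$ we also have
$\sP_rE_{12}\equiv0$ and
\[
\sP_\al E_{12}\equiv\sum_r(\hat h^r_{\al2}E_{1r}-\hat h^r_{\al1}E_{2r}),\qquad
\hat h^r_{\al\be}=h^{rr}_{\al\be}+2c^r_{\al\be}-c^r_{\be\al}.
\]
By \eqref{munu} and \eqref{c}, the partial traces of all $\sP_i$ vanish. The
cyclic identity holds because $\sF=0$. So $\sP$ is totally trace-free, and $\om^b$
is normal in homogeneity one.

The same formulae give $\sG_r\sP_j=\sG_j\sP_r=0$, so only $\sN_{12}$ can be
non-zero. The map $\sG_1\sP_2-\sG_2\sP_1$ sends $E_{1r}$ to $-\mu_r\sG_{2,2r}$,
$E_{2r}$ to $\nu_r\sG_{1,1r}$, and $E_{rs}$ to zero. Its value on $E_{12}$
contributes $\sum_r(\nu_r\hat h^r_{11}E_r^2-\mu_r\hat h^r_{22}E_r^1)$ to
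\eqref{N}. Using \eqref{munu}, we arrive at
\begin{multline*}
\sN_{12}=\sum_{r,s}(h^{sr}_{11}\nu_rE_s^2-h^{sr}_{22}\mu_rE_s^1)
+\sum_r(\mu_rS^r_{22}E^1-\nu_rS^r_{11}E^2)\\
-\sum_r(\nu_rZ^r_{111}+\mu_rZ^r_{222})E^{12}.
\end{multline*}

The first sum vanishes by \eqref{C1} and $v_{11}=0$. The functions $b$ drop out of
the other two sums by \eqref{munu}. Let $\mathbf1=(1,\dots,1)^t$. By \eqref{c},
the part of $c^r_{\al\be}$ symmetric in $\al,\be$ is that of
$-\frac1{l-2}\sum_sh^{rs}_{\al\be}$. So the coefficients in the second sum are
multiples of $\mu^tv_{22}\mathbf1$ and $\nu^tv_{11}\mathbf1$. Both vanish, since
$v_{22}$ is symmetric. The third sum is $\frac1{l-2}$ times
\[
\mu^tq_{222}\mathbf1+\nu^tq_{111}\mathbf1+(J\nu)^t(v+v^t)\mathbf1 .
\]
By \eqref{C1} we may replace each $q$ here by $q+q^t$. Then \eqref{sym} turns the
expression into $-2\nu^tv\mu-4\sum\mu_r^2\nu_r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
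Choose the matrices as in Lemma~\ref{l:lin}, and let $\om^0$ be the connection
with $b=0$. Normalize it degree by degree along $M\times\{e\}$. This gives a
normal connection $\om=\om^0+\Phi$, with $\Phi$ of homogeneity $\ge2$. In
particular $\Phi(X_i)\in\pp_+$.

For $k>0$, the scaling $(a,z,t)\mapsto(ka,kz,k^2t)$, combined with the constant
gauge transformation $\operatorname{diag}(1,1,k,\dots,k)$, preserves $\om^0$. So
it preserves $\Phi$. A component of $\Phi(X_i)$ with $n$ of its indices
(including $i$) greater than $2$ is thus homogeneous of degree $-n$ under the
scaling. Being smooth, it vanishes if $n>0$, and it is independent of $a,z,t$ if
$n=0$. Hence $\om(X_i)=\om^b(X_i)$ for a suitable $b$.

The difference $\om^b-\om$ vanishes on the $X_i$, and its value on $Y_{ij}$ is the
curvature $\sF_{ij}$ of $\om$. If $\sF$ has homogeneity $\ge h$, then $(*)$,
Lemma~\ref{l:N} and Theorem~\ref{t:F} give $\sF^{(h)}=0$. By induction,
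$\ka_{1,1}=0$.

It remains to evaluate $\cK$ on the submanifold $a=z=t=0$. The fields $X_\al$ are
tangent to it. There $\om(X_\al)-E_\al$ lies in $\pp_+$, which acts trivially on
$\sP$, so $\xi_\al\sP=X_\al\sP$. The only non-zero entries of $\sP$ there are
$\sP_1E_{1r}=\mu_rE_{2r}$ and $\sP_2E_{2r}=\nu_rE_{1r}$. Lemma~\ref{l:B} gives
\[
\cK(E_1,E_{12})=\sum_r\mu_r\dot\nu_r=\tfrac32\ne0 .
\]
By Theorem~\ref{t:main}, the induced connection is not normal.
\end{proof}

\begin{rem}
The proof of Lemma~\ref{l:lin} also provides matrices which satisfy \eqref{C1} and
violate \eqref{C2}. The same induction then shows that $\ka_{1,1}$ is non-zero and
concentrated in homogeneity four. So for $l\ge5$, the tensor $\sN$ in
Theorem~\ref{t:F} cannot be replaced by its algebraic part $\sN^{(2)}$, nor by
$\sN^{(2)}$ and $\sN^{(3)}$ together. We have not decided whether $\sN^{(2)}=0$
always implies $\sN^{(3)}=0$, or whether it implies $\sN=0$ in rank four.
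\end{rem}

\end{document}
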